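\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\DV}{{\rm Div}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\bD}{{\mathbf D}}
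\newcommand{\bF}{{\mathbf F}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\jy}{\langle y\rangle}

\begin{document}
\title{On the weak thermal expansion limit for the two phase problem\\
with combustion:\\
global solutions and the Michelson--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper justifies the Michelson--Sivashinsky equation as a limit of the
viscous Landau--Markstein model of a premixed flame. The model consists of two
incompressible fluids of different densities, separated by a sharp interface
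which carries a mass flux. Let the thermal expansion $\ep$ be small. For
initial fronts of arbitrary size in Sivashinsky's scaling and well prepared
initial velocities, we show in every dimension that the free boundary problem
in a channel has a global solution. Its front satisfies the
Michelson--Sivashinsky equation up to an error $O(\ep)$, uniformly in time.
We deduce the nonlinear Darrieus--Landau instability of the plane flame and
the existence of steady curved flames. The proof rests on bounds, uniform in
$\ep$, for the solution operators of a generalized resolvent problem.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification.}
Primary: 35R35; Secondary: 35Q30, 76E17, 80A25.}

\noindent{\small\textbf{Keywords.} two phase flow, premixed flame,
Darrieus--Landau instability, Michelson--Sivashinsky equation,
maximal regularity, solution operator}

\section{Introduction}

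This paper derives the Michelson--Sivashinsky equation from the Navier--Stokes
equations with a flame front, by means of solution operators for a generalized
resolvent problem. The model is the following. Let $N\geq2$ and
$(x,y)\in\BR^{N-1}\times\BR$. The flame is a graph $\Gamma(t)=\{y=Y(t,x)\}$,
with the fresh gas $\Omega_-(t)$ below it and the burnt gas $\Omega_+(t)$
above it. Let $\bn$ be the unit normal pointing into $\Omega_+(t)$, let $V$ be
the normal velocity of $\Gamma(t)$, and put $[[v]]=v|_+-v|_-$. We choose units
in which the laminar flame speed, the density of the fresh gas and the
Markstein length equal one. The densities are then
$$\rho_-=1,\qquad \rho_+=(1+\ep)^{-1},$$
where $\ep>0$ is the thermal expansion. The viscosities $\mu_\pm$ are arbitrary
positive constants. We write $\rho,\mu$ for the corresponding piecewise
constant functions. With $\bT=2\mu\bD(\bu)-p\bI$, the velocity $\bu$ and the
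pressure $p$ satisfy
\begin{equation}\label{eq:ns}
\rho(\pd_t\bu+\bu\cdot\nabla\bu)-\DV\bT=0,\qquad \dv\bu=0
\qquad\text{in $\Omega_\pm(t)$},
\end{equation}
with $\bu\to\be_N$ as $y\to-\infty$. The interface conditions on $\Gamma(t)$ are
\begin{equation}\label{eq:jump}
\begin{cases}
\rho_\pm(\bu|_\pm\cdot\bn-V)=j,\qquad [[\bu-(\bu\cdot\bn)\bn]]=0,\qquad
j[[\bu]]=[[\bT\bn]],\\[0.3pc]
j=1-{\rm div}'\bigl(\nabla'Y/\sqrt{1+|\nabla'Y|^2}\bigr).
\end{cases}
\end{equation}
The first line is the usual set of conditions for an interface with mass flux
$j$, as for phase transitions \cite{PSSS,Sh}. The second line is Markstein's law
\cite{Ma}. The plane flame is $Y=0$, $\bu=\rho^{-1}\be_N$, $p=p_\pm$ with
$p_-=0$ and $p_+=-\ep$.

The unstable waves of the plane flame have length of order $\ep^{-1}$. We
therefore consider the channel $\prod_{i<N}(0,L_i/\ep)\times\BR$, with
impermeable free-slip walls which the front meets at a right angle. We set
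$$Y=\phi(\ep^2t,\ep x),\quad
\bu=\rho^{-1}\be_N+\ep^2\bw(\ep^2t,\ep x,\ep y),\quad
p=p_\pm+\ep^3q(\ep^2t,\ep x,\ep y),$$
and from now on $(t,x,y)$ are the scaled variables. After reflection in the
walls, $x$ runs through $\BT=\prod_{i<N}\BR/2L_i{\mathbb Z}$. All scalars and all
$N$-th components are even in each $x_i$. For $i<N$, the $i$-th component of a
vector is odd in $x_i$ and even in the other horizontal variables.
\emph{These parities are assumed throughout the paper.} Put
$$W=\sqrt{1+\ep^2|\nabla'\phi|^2},\quad
\kappa={\rm div}'\frac{\nabla'\phi}{W},\quad j=1-\ep^2\kappa,\quad
\CJ=\frac{jW-1}{\ep^2}=\frac{|\nabla'\phi|^2}{1+W}-W\kappa .$$
The front is $y=\ep\phi$, its normal is $\bn=(-\ep\nabla'\phi,1)/W$, and
\eqref{eq:ns}, \eqref{eq:jump} become
\begin{equation}\label{eq:scaled}
\begin{cases}
\rho(\pd_t\bw+\ep\,\bw\cdot\nabla\bw)+\ep^{-1}\pd_y\bw-\mu\Delta\bw+\nabla q=0,
\quad\dv\bw=0&(y\neq\ep\phi),\\
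[[\bw]]=\ep^{-1}(j\bn-\be_N),\quad
[[(2\mu\bD(\bw)-q\bI)\bn]]=(\ep^2\kappa^2-2\kappa)\bn&(y=\ep\phi),\\
\pd_t\phi+\CJ=W\,\bw|_-\cdot\bn&(y=\ep\phi).
\end{cases}
\end{equation}
Sivashinsky \cite{Si} predicted by a formal expansion that, as $\ep\to0$, the
front obeys
\begin{equation}\label{eq:ms}
\pd_t\psi+\tfrac12|\nabla'\psi|^2=\Delta'\psi+\tfrac12|\nabla'|\psi,
\qquad |\nabla'|=(-\Delta')^{1/2}.
\end{equation}
This is the Michelson--Sivashinsky equation \cite{MS}.

To state the results we fix the interface. A bar denotes the mean over $\BT$,
and $\Pi g=g-\bar g$. Let $h=\Pi\phi$ and $b(t)=\bar\CJ$. Choose
$\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and put
$$\Phi(t,x,y)=(x,\;y+\ep\bar\phi+\ep\chi(y)h),\qquad \bF=\nabla\Phi,\qquad
\bM=\bF/\det\bF .$$
Let $1_+$ be the indicator function of $\{y>0\}$. The new unknowns $\bv,\fp$ are
defined by
\begin{equation}\label{eq:piola}
\bw\circ\Phi=\bM\bv+\ep b\,1_+\be_N,\qquad
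q\circ\Phi=\fp-\ep\rho_+b'(t)\,y\,1_+ .
\end{equation}
The term $\ep b\,\be_N$ is the excess outflow imposed by conservation of mass,
and $\bv$ will be square integrable. The leading part of $\bv$ is the potential
flow
\begin{equation}\label{eq:pot}
\bz^0[h]=\nabla\Psi,\qquad \Psi=-\tfrac12({\rm sgn}\,y)\,e^{-|y||\nabla'|}h .
\end{equation}

Let $H^s=H^s(\BT)$ and $X^s=L_2(\BR,H^s)$. Let $X^{s,l}$ be the space of
functions whose derivatives of order $\leq l$, taken in $y\neq0$, belong to
$X^s$. For an interval $I$ of length one we set
\begin{gather*}
\BB^s=L_2(I,H^s),\qquad \BL^s=L_2(I,X^s),\qquad \BD^s=L_2(I,X^{s,1}),\\
\BS^s=L_2(I,X^{s,2})\cap H^1(I,X^s),\qquad
\BH=\BB^{s+7/2}\cap H^1(I,H^{s+3/2}),\\
\|\bv\|_{\BV^s}=\|\bv\|_{\BD^s}+\ep\|\bv\|_{\BS^s}.
\end{gather*}
On $(0,T)$ with $T\in\BN\cup\{\infty\}$, each norm means the \emph{supremum} of
the norms on the intervals $(i,i+1)\subset(0,T)$, $i=0,1,\dots$. Elements of
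$\BS^s$ and $\BH$ are required to be continuous in time. Our main result is the
following.

\begin{thm}\label{thm:main}
Let $N\geq2$, $s>N/2$, and let $L_i$, $\mu_\pm$ and $R_0$ be any positive
numbers. There exist positive constants $\ep_0$, $R$ and $C$ with the following
property. Let $0<\ep\leq\ep_0$. Let the initial data be $\phi_0$ and
$\bv_0=\bz^0[h_0]+\ep\bv_1$, where $h_0=\Pi\phi_0$ and
$$\|h_0\|_{H^{s+7/2}}+\|\jy\bv_1\|_{X^{s,2}}\leq R_0 .$$
Assume that the corresponding $\bw|_{t=0}$ satisfies the divergence condition
and the velocity jump condition in \eqref{eq:scaled}.
\begin{itemize}
\item[{\rm(1)}] Problem \eqref{eq:scaled} has a solution on $(0,\infty)$ with
$\nabla\fp\in\BL^s$ and
\begin{equation}\label{eq:bounds}
\|h\|_{\BH}\leq R,\qquad \|\bv-\bz^0[h]\|_{\BV^s}\leq C\ep^{1/2}.
\end{equation}
It is the only such solution, up to adding a function of $t$ to the pressure.
\item[{\rm(2)}] On the whole of $(0,\infty)$,
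$$\bigl\|\pd_t\phi+\tfrac12|\nabla'\phi|^2-\Delta'\phi
-\tfrac12|\nabla'|\phi\bigr\|_{\BB^s}\leq C\ep .$$
\item[{\rm(3)}] For any $t_0\geq0$, the solution $\psi$ of \eqref{eq:ms} with
$\psi(t_0)=\phi(t_0)$ satisfies
$$\|\phi(t)-\psi(t)\|_{H^{s+1}}\leq C\ep\,e^{C(t-t_0)}\qquad(t\geq t_0).$$
\end{itemize}
\end{thm}

Admissible initial velocities exist for every $h_0$. One of them is
$\bz^0[h_0]+\bz^1[h_0]$, with $\bz^1$ given by \eqref{eq:lift} below. The second
theorem concerns channels that are wide enough for the instability.

\begin{thm}\label{thm:dl}
Let $N=2$, $s>1$ and $\omega=\pi/L_1$. Assume that $L_1/2\pi$ is larger than one
and is not an integer. There are $c,C>0$ such that the following hold for all
small $\ep>0$.
\begin{itemize}
\item[{\rm(1)}] The plane flame is nonlinearly unstable. For every
$a_0\in(0,1]$, however small, the solution with $h_0=a_0\cos\omega x$ and
$\bv_0=\bz^0[h_0]+\bz^1[h_0]$ satisfies
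$\sup_{t>0}\|\pd_xh(t)\|_{L_\infty}\geq c$.
\item[{\rm(2)}] There is a steady curved flame, that is, a solution of
\eqref{eq:scaled} for which $h$ and $\bv$ do not depend on $t$, with
$$\|h-\Pi\psi_a\|_{H^{s+2}}\leq C\ep,\qquad
\psi_a=-2\log(\cosh a-\cos\omega x),\quad \tanh a=2\omega .$$
In the original variables its speed relative to the fresh gas is
$1+\ep^2\omega(1-2\omega)+O(\ep^3)$.
\end{itemize}
\end{thm}

\begin{remark}
(1) The linear instability of the plane flame was found by Darrieus and by
Landau \cite{La}. The curvature law is due to Markstein \cite{Ma}, and the
effect of viscosity was computed by Frankel and Sivashinsky \cite{FS}. The
hydrodynamic description of flames was derived asymptotically in \cite{MM,PC}.
Equation \eqref{eq:ms} has been supported by formal expansions \cite{Si,SC} and
by computations \cite{RM}. We know of no earlier proof of its validity, nor of
the global existence of wrinkled solutions of \eqref{eq:ns}, \eqref{eq:jump}.
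The rigorous derivations of flame equations known to us, by Brauner, Hulshof
and Lorenzi \cite{BHL} and by Ambrose, Hadadifard and Wright \cite{AHW}, lead to
the Kuramoto--Sivashinsky equation. They start from models without a flow
field. Two phase Navier--Stokes flows with phase transition were treated in
\cite{PSSS,PSW,Sh}, locally in time or near equilibria without mass flux.

(2) For \eqref{eq:ms} itself, the one dimensional case has a compact attractor
\cite{GH}, and global regularity in higher dimensions was studied by Ibdah
\cite{Ib}. We need an absorbing set in every dimension, and we prove its
existence in Sect.~5. The function $\psi_a$ is the one pole solution of Thual,
Frisch and H\'enon \cite{TFH}. The spectra of the pole solutions were studied by
Vaynblat and Matalon \cite{VM}.
\end{remark}

\begin{remark}
(1) The method comes from Shibata \cite{Sh}. There, maximal regularity for an
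interface with mass flux is obtained from $\CR$-bounded solution operators of a
generalized resolvent problem. An energy identity shows that the Lopatinski
determinant does not vanish, and the velocity is eliminated to leave one
equation for the height function. We carry out this scheme uniformly in the
singular parameter $\ep$ and in a half plane $\re\lambda\geq-2\delta$, and we
perform the elimination for the nonlinear problem. Our spaces are Hilbert
spaces, so $\CR$-boundedness is uniform boundedness, and Plancherel's theorem
replaces the theorem of Weis \cite{We}. The use of the matrix $\bM$ in
\eqref{eq:piola} goes back to Beale \cite{Be}.

(2) The theorems do not cover $\mu_\pm=0$, or flame speeds that depend on the
strain. The walls serve only to exclude a mean horizontal flow.
\end{remark}

\noindent\textbf{Notation}~ A prime on a vector or on a differential operator
refers to the first $N-1$ variables. We write $\jy=(1+y^2)^{1/2}$, we take
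$(\nabla\bv)_{il}=\pd_lv_i$, and $\bD(\bv)$ is the symmetric part of $\nabla\bv$.
The Fourier variable dual to $x$ is $\xi$, and $A=|\xi|$. Every $\xi\neq0$
satisfies $A\geq A_0=\pi/\max_iL_i$. The letters $c,C$ denote positive constants
that never depend on $\ep$, $\lambda$, $\xi$ or $T$.

Sect.~2 states the results on the solution operators, and Sect.~3 proves them.
In Sect.~4 we reduce \eqref{eq:scaled} to one equation for the height function.
Sect.~5 treats \eqref{eq:ms}. Theorems \ref{thm:main} and \ref{thm:dl} are
proved in Sect.~6 and Sect.~7.

\section{Main results for the solution operators}

The linear problem behind \eqref{eq:scaled} is
\begin{equation}\label{eq:lin}
\begin{cases}
\rho\pd_t\br+\ep^{-1}\pd_y\br-\mu\Delta\br+\nabla\fp=\bff,\quad\dv\br=0
&(y\neq0),\\
[[\br]]=0,\quad[[(2\mu\bD(\br)-\fp\bI)\be_N]]=\bk&(y=0),
\end{cases}
\end{equation}
with $\br|_{t=0}=0$. The corresponding generalized resolvent problem, at a
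frequency $\xi\neq0$, is
\begin{equation}\label{eq:res}
\begin{cases}
\rho\lambda\br+\ep^{-1}\pd_y\br-\mu\Delta\br+\nabla\fp=\bff,\quad\dv\br=0
&(y\neq0),\\
[[\br]]=0,\quad[[(2\mu\bD(\br)-\fp\bI)\be_N]]=\bk&(y=0).
\end{cases}
\end{equation}
In \eqref{eq:res} the unknowns depend on $y$ only, and $\nabla=(i\xi,\pd_y)$. We
write $\|\cdot\|$ for the norm of $L_2(\BR\setminus\{0\})$, so that
$\|\nabla\br\|^2=A^2\|\br\|^2+\|\pd_y\br\|^2$. Put
$$\mu_0=\min(\mu_+,\mu_-,1),\qquad\delta=\mu_0A_0^2/4,\qquad
\Lambda=|\lambda|^{1/2}+A .$$

\begin{thm}\label{thm:res}
Let $0<\ep\leq1$, $A\geq A_0$ and $\re\lambda\geq-2\delta$. Let
$\bff=\bff_0+\bff_1$ with $\bff_0\in L_2$ and $\bff_1\in L_1\cap L_2$, and let
$\bk\in{\mathbb C}^N$. Then \eqref{eq:res} has a unique solution
$(\br,\fp)\in H^2(\BR\setminus\{0\})^N\times H^1(\BR\setminus\{0\})$. The
solution operator is holomorphic in $\re\lambda>-2\delta$. With
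$Q=\|\bff_1\|_{L_1}+\|\bff_1\|+\Lambda^{1/2}|\bk|$, we have
\begin{align}
\|\nabla\br\|+\ep\bigl(|\lambda|\|\br\|+\|\nabla^2\br\|+\|\nabla\fp\|\bigr)
+\ep^{-1/2}|\br(0)|&\leq C(\|\bff_0\|+\ep^{1/2}Q),\label{eq:res1}\\
A^{3/2}|\br(0)|&\leq C(\|\bff\|+A^{1/2}|\bk|).\label{eq:res2}
\end{align}
\end{thm}

Set $\BK^s=\BB^{s+1/2}\cap H^{1/4}(I,H^s)$, with the same convention on $(0,T)$
as before.

\begin{thm}\label{thm:mr}
Let $s\in\BR$, $0<\ep\leq1$ and $T\in\BN\cup\{\infty\}$. Let
$\bff=\bff_0+\bff_1$ with $\bff_0,\jy\bff_1\in\BL^s$, and let $\bk\in\BK^s$. Then
\eqref{eq:lin} has a unique solution $\br\in\BS^s$ with $\br|_{t=0}=0$ and
$\nabla\fp\in\BL^s$. It satisfies
\begin{align}
\|\br\|_{\BV^s}+\ep^{-1/2}\|\br|_{y=0}\|_{\BB^s}
&\leq C\bigl\{\|\bff_0\|_{\BL^s}
+\ep^{1/2}(\|\jy\bff_1\|_{\BL^s}+\|\bk\|_{\BK^s})\bigr\},\label{eq:mr1}\\
\|\br|_{y=0}\|_{\BB^{s+3/2}}
&\leq C(\|\bff\|_{\BL^s}+\|\bk\|_{\BK^s}).\label{eq:mr2}
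\end{align}
If the data do not depend on $t$ and the initial condition is dropped, there is
a unique solution independent of $t$, and it obeys the same estimates.
\end{thm}

\begin{remark}
The essential point in \eqref{eq:mr1} is the factor $\ep^{1/2}$ gained for forces
located near the front, and gained once more for the trace. The gas crosses the
front at speed $\ep^{-1}$, so such forces act on it only for a short time.
\end{remark}

\section{Solution formula and estimates of multipliers}

We first prove Theorem \ref{thm:res}. Consider, for all solenoidal
$\varphi\in H^1(\BR)^N$, the equation
\begin{equation}\label{eq:weak}
\lambda(\rho\br,\varphi)+\ep^{-1}(\pd_y\br,\varphi)
+2(\mu\bD(\br),\bD(\varphi))=(\bff,\varphi)-\bk\cdot\overline{\varphi(0)} .
\end{equation}
For solenoidal $\br\in H^1(\BR)^N$ we have $2\|\bD(\br)\|^2=\|\nabla\br\|^2$ and
$\re(\pd_y\br,\br)=0$. Since $\rho\leq1$, the real part of the left side of
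\eqref{eq:weak} with $\varphi=\br$ is at least $\frac12\mu_0\|\nabla\br\|^2$. The
Lax--Milgram theorem gives a unique solenoidal solution $\br\in H^1(\BR)^N$,
holomorphic in $\lambda$. Put $E=\|\nabla\br\|$ and $m=\sup_y|\br(y)|$. Then
\begin{equation}\label{eq:energy}
E^2\leq C\bigl\{A^{-1}\|\bff_0\|E+(\|\bff_1\|_{L_1}+|\bk|)m\bigr\},\qquad
m^2\leq\|\br\|\|\pd_y\br\|\leq A^{-1}E^2 .
\end{equation}
Taking $\bff_0=\bff$ and $\bff_1=0$ gives $AE\leq C(\|\bff\|+A^{1/2}|\bk|)$, and
hence \eqref{eq:res2}.

Next we regard the drift as a force, and put $\bg=\bff-\ep^{-1}\pd_y\br$. Let
$S^2=\Lambda^2\|\br\|^2+\|\pd_y\br\|^2$. The real and imaginary parts of
\eqref{eq:weak} with $\varphi=\br$ give
$$S^2\leq C(\|\bg\|\|\br\|+|\bk|m)\leq
C(\Lambda^{-1}\|\bg\|+\Lambda^{-1/2}|\bk|)S .$$
Thus $\Lambda S\leq C(\|\bg\|+\Lambda^{1/2}|\bk|)$. The map
$\dv:H^1(\BR)^N\to L_2$ has the right inverse $\nabla(\pd_y^2-A^2)^{-1}$. Hence
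there is $\fp\in L_2$ such that \eqref{eq:weak} holds for all
$\varphi\in H^1(\BR)^N$ once $-(\fp,\dv\varphi)$ is added on the left. The field
$\varphi=\nabla(\pd_y^2-A^2)^{-1}\fp$ satisfies
$$A\|\varphi\|+\|\nabla\varphi\|+A^{1/2}|\varphi(0)|\leq C\|\fp\|,$$
and testing with it yields
$$A\|\fp\|\leq C(\|\bg\|+|\lambda|\|\br\|+AE+A^{1/2}|\bk|).$$
In $y\neq0$ the horizontal equations now give $\pd_y^2\br'$, the divergence
equation gives $\pd_y^2r_N$, and the vertical equation gives $\pd_y\fp$. So
$(\br,\fp)$ solves \eqref{eq:res}, and
\begin{equation}\label{eq:stokes}
|\lambda|\|\br\|+\|\nabla^2\br\|+\|\nabla\fp\|
\leq C(\|\bff\|+\ep^{-1}E+\Lambda^{1/2}|\bk|).
\end{equation}

To improve the bound for $m$ we use a solution formula. Let $\eta$ be the
variable dual to $y$, and put
$$\zeta=(\xi,\eta),\qquad
\sigma(\eta)=\lambda+i\ep^{-1}\eta+|\zeta|^2,\qquad
P=\bI-\zeta\otimes\zeta/|\zeta|^2 .$$
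In the sense of distributions on $\BR$, problem \eqref{eq:res} implies
\begin{equation}\label{eq:formula}
\br=G*P\bigl[\bff-\bk\,\delta_{y=0}+(1-\rho)\lambda\br
+\DV(2(\mu-1)\bD(\br))\bigr],
\end{equation}
where $G$ is the inverse Fourier transform of $1/\sigma$, namely
$$G(y)=B^{-1}\exp\bigl(\tfrac12(\ep^{-1}y-B|y|)\bigr),\qquad
B=\sqrt{\ep^{-2}+4(\lambda+A^2)} .$$

\begin{lem}\label{lem:mult}
We have $\sup|G|\leq\ep$ and
$\int_\BR|\zeta|^2|\sigma|^{-2}\,d\eta\leq4\pi\ep$. The operator $P$ is the
convolution in $y$ with a measure whose total variation is bounded
independently of $\xi$.
\end{lem}

\begin{proof}
Since $\re(\lambda+A^2)>0$, we have $\re B>\ep^{-1}$, which gives the first
bound. Since $\re\sigma\geq|\zeta|^2/2$,
$$\int_\BR\frac{|\zeta|^2}{|\sigma|^2}\,d\eta
\leq2\,\re\int_\BR\frac{d\eta}{\sigma}=4\pi\,\re G(0)\leq4\pi\ep .$$
The entries of $P$ are combinations, with bounded coefficients, of $1$,
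$A^2/|\zeta|^2$ and $A\eta/|\zeta|^2$. Up to constant factors these are the
transforms of $\delta_{y=0}$, $Ae^{-A|y|}$ and $A({\rm sgn}\,y)e^{-A|y|}$.
\end{proof}

In \eqref{eq:formula} we estimate $\bff_1-\bk\,\delta_{y=0}$ by the first and
third assertions of the lemma. The other terms are estimated by the second
assertion and the Schwarz inequality. As $|1-\rho|\leq\ep$ and $|\zeta|\geq A_0$,
we obtain
$$m\leq C\ep Q+C\ep^{1/2}\bigl(\|\bff_0\|+\ep|\lambda|\|\br\|+E\bigr).$$
By \eqref{eq:stokes}, it follows that
\begin{equation}\label{eq:sup}
m\leq C\ep^{1/2}\bigl(\|\bff_0\|+\ep^{1/2}Q+E\bigr).
\end{equation}
Inserting this into \eqref{eq:energy} gives
$$E^2\leq C\|\bff_0\|E+C\ep^{1/2}Q\bigl(\|\bff_0\|+\ep^{1/2}Q+E\bigr),$$
so that $E\leq C(\|\bff_0\|+\ep^{1/2}Q)$. Together with \eqref{eq:stokes} and
\eqref{eq:sup} this is \eqref{eq:res1}. Theorem \ref{thm:res} is proved.

\begin{proof}[Proof of Theorem \ref{thm:mr}]
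At $\xi=0$ the horizontal components of $\br$, $\bff$ and $\bk$ vanish by parity.
The component $r_N$ vanishes because $\pd_yr_N=0$. The components $f_N$ and $k_N$
are balanced by the pressure, through $\pd_y\fp=f_N$ and $[[\fp]]=-k_N$. So only
$\xi\neq0$ matters.

Suppose first that the data vanish outside $(i,i+1)$. Extension by zero is
bounded in $H^{1/4}$, and $\|\bff_1\|_{L_1}\leq C\|\jy\bff_1\|$. We apply the
solution operator of Theorem \ref{thm:res} to the Laplace transform of the
data, and invert on the line $\re\lambda=-\delta$. By holomorphy and the
Paley--Wiener theorem, the resulting solution vanishes for $t<i$. By
Plancherel's theorem, \eqref{eq:res1} and \eqref{eq:res2}, the left sides of
\eqref{eq:mr1} and \eqref{eq:mr2} on $(l,l+1)$ are at most $e^{-\delta(l-i)}$
times the right sides on $(i,i+1)$.

General data are the sum of their restrictions to the intervals $(i,i+1)$, and
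summing the geometric series proves the estimates. Uniqueness follows from the
energy identity at each frequency. The last assertion is Theorem
\ref{thm:res} with $\lambda=0$.
\end{proof}

\section{Problem with height function}

From now on $s>N/2$. The quantities $W,\kappa,j,\CJ,b$ depend only on $h$, and
$$\CJ=\tfrac12|\nabla'h|^2-\Delta'h+\ep^2\CJ_1,\qquad
\CJ_1=\frac{\nabla'h\cdot(\nabla'^2h)\nabla'h}{W^2}
-\frac{|\nabla'h|^4}{2(1+W)^2}.$$
On $y=0$ we have $\det\bF=1$ and $\bF^{-\top}\be_N=W\bn$. Consequently
$$\bv'=\bw',\qquad v_N=W\bw\cdot\bn-\ep b1_+\qquad\text{on $y=0$}.$$
The condition $\dv\bw=0$ is equivalent to $\dv\bv=0$. Hence $v_N$ has mean zero
over $\BT$, and the mean of the last equation in \eqref{eq:scaled} reads
$\pd_t\bar\phi=-b$. We multiply the momentum equation and the stress condition
by $\bF^\top$. Then \eqref{eq:scaled} is equivalent to $\pd_t\bar\phi=-b$, the
system
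\begin{equation}\label{eq:bulk}
\begin{cases}
\rho\pd_t\bv+\ep^{-1}\pd_y\bv-\mu\Delta\bv+\nabla\fp=\bff(h,\bv),\quad\dv\bv=0
&(y\neq0),\\
[[\bv]]=(-jW^{-1}\nabla'h,\ \ep\Pi\CJ)&(y=0),\\
[[(2\mu\bD(\bv)-\fp\bI)\be_N]]=(\ep^2\kappa^2-2\kappa)\be_N+\bk(h,\bv)&(y=0),
\end{cases}
\end{equation}
and the equation
\begin{equation}\label{eq:kin}
\pd_th+\Pi\CJ=v_N|_- .
\end{equation}
Here, with $\nabla_\Phi\bg=(\nabla\bg)\bF^{-1}$ and with $\Delta_\Phi$ the
Laplacian in the new coordinates,
\begin{align*}
\bff(h,\bv)={}&\rho\pd_t\bv+\ep^{-1}\pd_y\bv-\mu\Delta\bv
-\ep^2\rho_+b'1_+\nabla(\chi h)\\
&-\bF^\top\Bigl\{\rho\pd_t(\bM\bv)+\frac{\pd_y(\bM\bv)}{\ep\det\bF}
-\mu\Delta_\Phi(\bM\bv)\\
&\qquad\qquad+\ep\rho\,\nabla_\Phi(\bM\bv)
\bigl(\bM\bv+(b+\ep b1_+-\chi\pd_th)\be_N\bigr)\Bigr\},\\
\bk(h,\bv)={}&[[2\mu\bD(\bv)-\mu\bF^\top
(\nabla_\Phi(\bM\bv)+\nabla_\Phi(\bM\bv)^\top)\bF^{-\top}]]\be_N .
\end{align*}

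We first remove the jump of $\bv$. By \eqref{eq:pot},
\begin{equation}\label{eq:z0}
[[\bz^0]]=(-\nabla'h,0),\qquad z^0_N|_\pm=\pd_y\Psi|_\pm=\tfrac12|\nabla'|h,
\qquad\dv\bz^0=0,\qquad\Delta\bz^0=0 .
\end{equation}
The remaining jump is $\bg=((1-j/W)\nabla'h,\ \ep\Pi\CJ)$, which has mean zero.
Define $\bz^1=\bz^1[h]$ by its Fourier coefficients
\begin{equation}\label{eq:lift}
\hat\bz^1=1_+e^{-Ay}\Bigl\{\hat\bg
+y\,(A\hat g_N-i\xi\cdot\hat\bg')\Bigl(-\frac{i\xi}{A},1\Bigr)\Bigr\}.
\end{equation}
It is solenoidal in $y\neq0$, it vanishes for $y<0$, and $[[\bz^1]]=\bg$.

Let $\br_0$ be a solenoidal field with $[[\br_0]]=0$, and put
$\bz=\bz^0[h]+\bz^1[h]+e^{-t}\br_0$. The next theorem solves \eqref{eq:bulk} for
a given height function.

\begin{thm}\label{thm:red}
For each $R\geq1$ there are $\ep_1,C>0$ with the following property. Let
$0<\ep\leq\ep_1$, $T\in\BN\cup\{\infty\}$, $\|\jy\br_0\|_{X^{s,2}}\leq R\ep$,
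$\bar h=0$ and $\|h\|_\BH\leq R$. Then \eqref{eq:bulk} has exactly one solution
$\bv=\bz+\br$ on $(0,T)$ with $\br|_{t=0}=0$ and $\|\br\|_{\BV^s}\leq\ep^{1/4}$.
It satisfies
$$\|\br\|_{\BV^s}+\|\bv-\bz^0[h]\|_{\BV^s}\leq C\ep^{1/2}.$$
The function $\CE[h]=v_N|_--\frac12|\nabla'|h-\ep^2\CJ_1$ satisfies
\begin{gather}
\|\CE[h]\|_{\BB^s}\leq C\ep,\qquad
\|\CE[h]\|_{\BB^{s+3/2}}\leq C\ep^{1/2},\label{eq:E1}\\
\|\CE[h_1]-\CE[h_2]\|_{\BB^{s+3/2}}\leq C\ep^{1/2}\|h_1-h_2\|_\BH,\label{eq:E2}
\end{gather}
where $h_1,h_2$ satisfy the same hypotheses with the same $\br_0$. The same
assertions hold in the class of time independent functions, with $\br_0=0$ and
without the initial condition.
\end{thm}

By uniqueness, the restriction of $\CE[h]$ to $(0,T')$, with $T'\in\BN$ and
$T'<T$, depends only on the restriction of $h$. With this $\CE$, the whole of
problem \eqref{eq:scaled} becomes
\begin{equation}\label{eq:front}
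\pd_t\phi+\tfrac12|\nabla'\phi|^2-\Delta'\phi-\tfrac12|\nabla'|\phi=\CE[\Pi\phi].
\end{equation}

For the proof, put $\BG=\BB^{s+3/2}\cap H^1(I,H^{s-1/2})$. We use the standard
embeddings
\begin{gather*}
\BH\subset C(\bar I,H^{s+5/2}),\qquad\BS^s\subset C(\bar I,X^{s,1}),\qquad
X^{s,1}\subset L_\infty(\BR,H^s),\\
\BG\subset C(\bar I,H^{s+1/2})\cap H^{3/4}(I,H^s)\cap\BK^{s+1}.
\end{gather*}
We also use that the traces of $\bv$ and $\nabla\bv$ on $y=\pm0$ are bounded from
$\BS^s$ to $\BK^s$, and that the traces of $\bv$ are bounded from $\BD^{s+1}$ to
$\BB^{s+3/2}$. Since $s-1/2>(N-1)/2$, the spaces $H^{s-1/2}$ and $\BG$ are
algebras, and the elements of $\BG$ are pointwise multipliers of $\BK^s$. The
embeddings also give
\begin{equation}\label{eq:bil}
\|\bv_1\otimes(\bv_2,\nabla\bv_2)\|_{\BL^s}\leq
C\min\{\|\bv_1\|_{\BS^s}\|\bv_2\|_{\BD^s},\
\|\bv_1\|_{\BD^s}\|\bv_2\|_{\BS^s}\}.
\end{equation}

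We call a function of $h$ \emph{controlled} in a norm if it is bounded and
Lipschitz continuous on $\{\|h\|_\BH\leq R\}$ in that norm, uniformly for small
$\ep$. The derivatives $\nabla'h$ and $\nabla'^2h$ are controlled in the algebra
$\BG$, and $W^{\pm1}$ are convergent power series in $\ep^2|\nabla'h|^2$. Hence
$\kappa$, $\CJ$, $\CJ_1$ and $\ep^{-1}\bg$ are controlled in $\BG$. In
particular, $b$ is controlled in $H^1(I)$. Since $A\geq A_0$,
$$\|\jy(A|y|)^le^{-A|y|}\|_{L_2(\BR)}\leq C_lA^{-1/2}\qquad(l=0,1,\dots).$$
The formulas \eqref{eq:pot} and \eqref{eq:lift} therefore show that
\begin{equation}\label{eq:zbound}
\jy\bz^0\ \text{is controlled in }\BS^{s+1},\qquad
\ep^{-1}\jy(\bz-\bz^0)\ \text{is controlled in }\BS^s .
\end{equation}

Next we expand $\bff(h,\bv)$ and $\bk(h,\bv)$. The quantities $\bF^{\pm1}-\bI$,
$\bM-\bI$ and $(\det\bF)^{-1}-1$ vanish for $|y|\geq2$. Each is $\ep$ times a
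convergent power series in $\ep$, $\chi'h$ and $\chi\nabla'h$. By the Leibniz
rule, $\bff(h,\bv)=\bff^a(\bv)+\bff^b(\bv)+\bff^c(\bv)$, where
\begin{equation}\label{eq:struct}
\begin{split}
\bff^a(\bv)&=\ep\alpha\,(\bv,\nabla\bv)
+\ep\alpha\,\bv\otimes(\bv,\nabla\bv),\\
\bff^b(\bv)&=\ep\alpha\,(\pd_t\bv,\nabla^2\bv)
+\ep\beta\,(\bv,\nabla\bv)+\ep^2\beta,\\
\bff^c(\bv)&=\alpha^\sharp\,(\bv,\pd_y\bv),\qquad\quad
\bk(h,\bv)=\ep\textstyle\sum_\pm\gamma\,(\bv,\nabla\bv)|_\pm .
\end{split}
\end{equation}
The letters $\alpha^\sharp,\alpha,\beta,\gamma$ stand for tensor coefficients of
the following kinds.
\begin{itemize}
\item $\alpha^\sharp$ involves only $h$ and $\nabla'h$. It is controlled in
$L_\infty(I\times\BR,H^{s+3/2})$.
\item $\alpha$ may also involve $\nabla'^2h$ and $b$. It is controlled in
$L_\infty(I\times\BR,H^{s+1/2})$.
\item $\beta$ may in addition contain one factor $\pd_th$, $\nabla'\pd_th$,
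$\nabla'^3h$ or $b'$. It is controlled in $L_2(I,L_\infty(\BR,H^{s+1/2}))$.
\item $\gamma$ involves $\nabla'h$ and $\nabla'^2h$. It is controlled in $\BG$.
\end{itemize}
The term $\bff^c$ comes from the drift $\ep^{-1}\pd_y$, and it is the only one
without a factor $\ep$. The coefficients in $\bff^b$ and $\bff^c$ vanish for
$|y|\geq2$.

Put $\bv=\bz+\br$. The large term $\ep^{-1}\pd_y\bz^0$ is the gradient of
$\ep^{-1}\pd_y\Psi$, which has no jump by \eqref{eq:z0}. We absorb it into the
pressure. Then \eqref{eq:bulk} is \eqref{eq:lin} with $\bff=\bff_0+\bff_1+\bff_2$
and $\bk=\bk_1+\bk_2$, where
\begin{align*}
\bff_0&=\bff^a(\bv),\\
\bff_1&=\bff^b(\bv)+\bff^c(\br)-(\rho\pd_t-\mu\Delta)(\bz-\bz^0),&
\bk_1&=\bk(h,\bv)-[[2\mu\bD(\bz-\bz^0)]]\be_N,\\
\bff_2&=\bff^c(\bz)-\rho\pd_t\bz^0-\ep^{-1}\pd_y(\bz-\bz^0),&
\bk_2&=(\ep^2\kappa^2-2\kappa)\be_N-[[2\mu\bD(\bz^0)]]\be_N .
\end{align*}

\begin{lem}\label{lem:non}
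Let $\|h\|_\BH\leq R$ and $\|\br\|_{\BV^s}\leq\varrho\leq1$. Then
\begin{align*}
\|\bff_0\|_{\BL^s}&\leq C(\ep+\varrho^2),\\
\|\jy\bff_1\|_{\BL^s}+\|\bk_1\|_{\BK^s}&\leq C(\ep+\varrho),\\
\|\jy\bff_2\|_{\BL^{s+1}}+\|\bk_2\|_{\BK^{s+1}}&\leq C .
\end{align*}
For two such pairs $(h_1,\br_1)$ and $(h_2,\br_2)$, put $d_h=\|h_1-h_2\|_\BH$ and
$d_r=\|\br_1-\br_2\|_{\BV^s}$. In the same norms, the three differences are
bounded respectively by
$$C(\ep+\varrho^2)d_h+C(\ep+\varrho)d_r,\qquad
C(\ep+\varrho)d_h+Cd_r,\qquad Cd_h .$$
\end{lem}

\begin{proof}
By \eqref{eq:zbound} and the definition of $\BV^s$,
$$\|\bz\|_{\BS^s}\leq C,\qquad\|\br\|_{\BD^s}\leq\varrho,\qquad
\ep\|\br\|_{\BS^s}\leq\varrho .$$
The linear part of $\bff^a$ is thus $O(\ep)$. By \eqref{eq:bil}, its quadratic
part is $O(\ep)$ for two factors $\bz$. It is $O(\ep\varrho)$ for one factor
$\bz$ and one factor $\br$, and $O(\varrho^2)$ for two factors $\br$.

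By \eqref{eq:struct}, the support property and the embeddings,
$$\|\jy\bff^b(\bv)\|_{\BL^s}+\|\bk(h,\bv)\|_{\BK^s}
\leq C\ep\|\bv\|_{\BS^s}+C\ep^2,\qquad
\|\jy\bff^c(\br)\|_{\BL^s}\leq C\|\br\|_{\BD^s}.$$
The remaining terms of $\bff_1$ and $\bk_1$ are $O(\ep)$ by \eqref{eq:zbound}.

The pair $(\bff_2,\bk_2)$ does not contain $\br$. Its bound follows from
\eqref{eq:zbound}, because $\BS^s\subset\BD^{s+1}$, because $\alpha^\sharp$ is a
multiplier of $\BL^{s+1}$, and because $\BG\subset\BK^{s+1}$.

Finally, every term is a product of controlled quantities and at most two
factors containing $\br$. Its difference is estimated by changing one factor at
a time in the same inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Consider the set of solenoidal $\br\in\BS^s$ with $[[\br]]=0$, $\br|_{t=0}=0$ and
$\|\br\|_{\BV^s}\leq\ep^{1/4}$. Send $\br$ to the solution of \eqref{eq:lin} with
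the above data. We use \eqref{eq:mr1} with $\bff_1+\bff_2$ in the weighted norm.
By Lemma \ref{lem:non} with $\varrho=\ep^{1/4}$, the image has norm at most
$C\ep^{1/2}$, and two images differ by at most
$$C\ep^{1/4}d_r+C\ep^{1/2}d_h .$$
For small $\ep$ there is thus a unique fixed point $\br=\br[h]$, and
\begin{equation}\label{eq:rlip}
\|\br[h]\|_{\BV^s}\leq C\ep^{1/2},\qquad
\|\br[h_1]-\br[h_2]\|_{\BV^s}\leq C\ep^{1/2}\|h_1-h_2\|_\BH .
\end{equation}
The bound for $\bv-\bz^0[h]$ follows from \eqref{eq:zbound}.

By \eqref{eq:z0}, and since $\bz^1=0$ for $y<0$,
$$\CE[h]=(r_N+e^{-t}r_{0N})|_{y=0}-\ep^2\CJ_1 .$$
The terms other than $r_N|_{y=0}$ are $\ep$ times quantities controlled in
$\BB^{s+3/2}$. The trace estimate in \eqref{eq:mr1} gives
$\|\br|_{y=0}\|_{\BB^s}\leq C\ep$.

For the norm $\BB^{s+3/2}$ we split $\br$ by linearity. The part generated by
$(\bff_0+\bff_1,\bk_1)$ is estimated by \eqref{eq:mr2}. By Lemma \ref{lem:non}
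and \eqref{eq:rlip}, these data have size at most $C\ep^{1/2}$, and their
Lipschitz constant with respect to $h$ is at most $C\ep^{1/2}$. The part
generated by $(\bff_2,\bk_2)$ is estimated by \eqref{eq:mr1} with $s+1$ in place
of $s$. It is $\ep^{1/2}$ times a quantity controlled in $\BD^{s+1}$, so its trace
is $\ep^{1/2}$ times a quantity controlled in $\BB^{s+3/2}$. This proves
\eqref{eq:E1} and \eqref{eq:E2}.

In the time independent case the same argument applies, with the last assertion
of Theorem \ref{thm:mr}.
\end{proof}

\section{Analysis of the Michelson--Sivashinsky equation}

\begin{thm}\label{thm:abs}
There is $R_*>0$, depending only on $N$, $s$ and the $L_i$, with the following
property. For every $R_0>0$ there are $R_1>0$ and $T_*\in\BN$ such that each
solution of \eqref{eq:ms} with $\|\Pi\psi(0)\|_{H^{s+5/2}}\leq R_0$ is global and
satisfies
$$\|\Pi\psi\|_{\BH}\leq R_1\ \text{ on }(0,\infty),\qquad
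\|\Pi\psi(t)\|_{H^{s+5/2}}\leq R_*\ \text{ for }t\geq T_* .$$
\end{thm}

Put $f=\frac12|\nabla'|\psi$. The theorem follows from a sublinear bound for $f$
in terms of its own past. The gradient estimate in its proof is a variant of
Hamilton's estimate for the heat equation \cite{Ha}.

\begin{lem}\label{lem:sub}
Let $K\geq9$ and $\tau=K^{-1/2}$. If $\psi$ is a classical solution of
\eqref{eq:ms} with $|f|\leq K$ on $[t-3\tau,t]\times\BT$, then
$$\|\nabla'\psi(t)\|_{L_\infty}\leq CK^{3/4},\qquad
\|f(t)\|_{L_\infty}\leq CK^{3/4}\log K,$$
where $C$ depends only on $\BT$.
\end{lem}

\begin{proof}
The Hopf--Cole transform $\theta=e^{-\psi/2}$ is positive and solves
$\pd_t\theta=\Delta'\theta-\frac12f\theta$. Let $\Gamma_\sigma$ be the heat kernel
of $\BR^{N-1}$ at time $\sigma$. For $t-3\tau\leq t'-\sigma<t'\leq t$, the
comparison principle gives
\begin{equation}\label{eq:comp}
e^{-\sigma K}\theta(t')\leq\Gamma_\sigma*\theta(t'-\sigma)
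\leq e^{\sigma K}\theta(t').
\end{equation}
The ratio of the maximum to the minimum of the periodized kernel $\Gamma_\tau$ is
at most $e^{C/\tau}$. Taking $\sigma=\tau$ in \eqref{eq:comp}, we find
\begin{equation}\label{eq:osc}
\max\theta(t')\leq e^{\Theta}\min\theta(t')\quad\text{for }t'\in[t-2\tau,t],
\qquad 1\leq\Theta=CK^{1/2}.
\end{equation}

If $g>0$ and $\max g\leq e^\Theta\min g$, then
\begin{equation}\label{eq:grad}
|\nabla'\Gamma_\sigma|*g\leq C(\Theta/\sigma)^{1/2}\,\Gamma_\sigma*g .
\end{equation}
Indeed, $|\nabla'\Gamma_\sigma(z)|=|z|\Gamma_\sigma(z)/2\sigma$, which settles the
region $|z|^2\leq8\sigma\Theta$. The integral of $|\nabla'\Gamma_\sigma|$ over the
remaining region is at most $C\sigma^{-1/2}e^{-\Theta}$, while
$\max g\leq e^\Theta\,\Gamma_\sigma*g$.

Let $t'\in[t-\tau,t]$. We apply Duhamel's formula for $\theta$ on
$[t'-K^{-1},t']$. By \eqref{eq:osc}, \eqref{eq:grad} and \eqref{eq:comp},
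$$|\nabla'\theta(t')|\leq C\Theta^{1/2}
\Bigl(K^{1/2}+K\int_0^{1/K}\sigma^{-1/2}\,d\sigma\Bigr)\theta(t')
\leq CK^{3/4}\theta(t').$$
Thus $|\nabla'\psi|\leq CK^{3/4}$ and $|\pd_t\psi-\Delta'\psi|\leq CK^{3/2}$ on
$[t-\tau,t]$. Duhamel's formula for $\psi$ on this interval then gives
$\|\nabla'\psi(t)\|_{C^{1/2}}\leq CK^2$. A dyadic decomposition yields, for every
$l\in\BN$,
$$\||\nabla'|\psi\|_{L_\infty}\leq
C\bigl(l\,\|\nabla'\psi\|_{L_\infty}+2^{-l/2}\|\nabla'\psi\|_{C^{1/2}}\bigr).$$
Choosing $l$ with $2^{l/2}$ comparable to $K^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Equation \eqref{eq:ms} is semilinear parabolic. It has a unique local solution in
$H^{s+5/2}$, which is classical, and the life span is bounded below in terms of
$R_0$. We use the energy estimate in $H^{s+5/2}$, the inequality
\begin{equation}\label{eq:tame}
\||\nabla'\psi|^2\|_{H^{s+3/2}}\leq
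C\|\nabla'\psi\|_{L_\infty}\|\Pi\psi\|_{H^{s+5/2}},
\end{equation}
and interpolation between $L_2$ and $H^{s+7/2}$. They give
\begin{equation}\label{eq:high}
\frac{d}{dt}\|\Pi\psi\|_{H^{s+5/2}}^2+c\|\Pi\psi\|_{H^{s+7/2}}^2
\leq C(1+\|\nabla'\psi\|_{L_\infty})^{l_0}
\end{equation}
for some $l_0$ depending on $s$.

Choose $K_*\geq9$ so that the bound for $f(t)$ in Lemma \ref{lem:sub} is at most
$K/2$ whenever $K\geq K_*$. By the local theory there are $t_1,K_0>0$, depending
only on $R_0$, such that $|f|+|\nabla'\psi|\leq K_0$ on $[0,t_1]$. We enlarge
$K_0$ so that $K_0\geq K_*$ and $3K_0^{-1/2}\leq t_1$. By Lemma \ref{lem:sub} and
continuity, $|f|\leq K_0$ and $|\nabla'\psi|\leq CK_0$ as long as the solution
exists. Then \eqref{eq:high} and the equation show that the solution is global
and that $\|\Pi\psi\|_\BH\leq R_1$.

If $K\geq K_*$ and $|f|\leq K$ for $t\geq i$, then $|f|\leq K/2$ for $t\geq i+1$.
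So after a time depending only on $R_0$ we have $|f|\leq K_*$, and one unit of
time later $|\nabla'\psi|\leq CK_*^{3/4}$. Now \eqref{eq:high} gives the last
assertion.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}

We may assume that $R_0\geq R_*+1$. Let $R_1$ and $T_*$ be given by Theorem
\ref{thm:abs}, and put
$$\br_0=\bv_0-\bz^0[h_0]-\bz^1[h_0].$$
By the compatibility conditions, $\br_0$ is solenoidal and $[[\br_0]]=0$. Since
$h_0\in H^{s+7/2}$, formula \eqref{eq:lift} gives
$\|\jy\br_0\|_{X^{s,2}}\leq C_0\ep$, with $C_0$ depending on $R_0$. We fix
$R=\max(R_1+1,C_0)$ and apply Theorem \ref{thm:red}. It remains to solve
\begin{equation}\label{eq:h}
\pd_th-\Delta'h-\tfrac12|\nabla'|h+\tfrac12\Pi|\nabla'h|^2=\Pi\CE[h],
\qquad h(0)=h_0 .
\end{equation}
The mean $\bar\phi$ is then found by integrating $\pd_t\bar\phi=-b$.

We argue by induction. Let $T\geq0$ be a multiple of $T_*$. Suppose that
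\eqref{eq:h} has been solved on $(0,T)$ with
\begin{equation}\label{eq:ind}
\|h\|_\BH\leq R,\qquad\|h(T)\|_{H^{s+5/2}}\leq R_0 .
\end{equation}
For $T=0$ this is the hypothesis on $h_0$. Let $\psi$ solve \eqref{eq:ms} with
$\psi(T)=h(T)$. On $(T,T+T_*)$ we extend $h$ by $h=\Pi\psi+\theta$, where
$\bar\theta=0$, $\theta(T)=0$ and $\|\theta\|_\BH\leq1$. The extended function
satisfies $\|h\|_\BH\leq R$, and the values of $\CE[h]$ on $(0,T)$ do not change.
Equation \eqref{eq:h} becomes
\begin{equation}\label{eq:theta}
\pd_t\theta-\Delta'\theta-\tfrac12|\nabla'|\theta
+\Pi(\nabla'\psi\cdot\nabla'\theta)
=\Pi\bigl(\CE[h]-\tfrac12|\nabla'\theta|^2\bigr).
\end{equation}

The coefficient $\nabla'\psi$ is bounded in $H^{s+3/2}$. By the energy estimate
and Gronwall's inequality, the operator on the left of \eqref{eq:theta}, with
zero initial value, has a bounded inverse from $\BB^{s+3/2}$ to $\BH$. The norm of
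the inverse depends only on $R_1$ and $T_*$. By \eqref{eq:E1} and \eqref{eq:E2},
the right side of \eqref{eq:theta} has norm at most
$C(\ep^{1/2}+\|\theta\|_\BH^2)$. On the ball $\|\theta\|_\BH\leq\ep^{1/3}$ its
Lipschitz constant is at most $C\ep^{1/3}$. Hence there is $\ep_0>0$, independent
of $T$, such that for $\ep\leq\ep_0$ the contraction principle gives a solution
with $\|\theta\|_\BH\leq C\ep^{1/2}$. Moreover
$$\|h(T+T_*)\|_{H^{s+5/2}}\leq R_*+C\ep^{1/2}\leq R_0 .$$
Thus \eqref{eq:ind} holds with $T+T_*$ in place of $T$, and we obtain a global
solution. Theorem \ref{thm:red} gives \eqref{eq:bounds}. Assertion (2) follows
from \eqref{eq:front} and \eqref{eq:E1}.

To prove uniqueness, consider two solutions satisfying \eqref{eq:bounds}. For
small $\ep$ their remainders $\bv-\bz$ lie in the ball of Theorem \ref{thm:red}.
So their height functions $h_1,h_2$ both solve \eqref{eq:h}. Suppose that they
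agree on $[0,i]$. On $(i,i+1)$ the difference solves a linear equation as in
\eqref{eq:theta}, with coefficient $\frac12\nabla'(h_1+h_2)$ and right side
$\Pi(\CE[h_1]-\CE[h_2])$. By \eqref{eq:E2},
$$\|h_1-h_2\|_\BH\leq C\ep^{1/2}\|h_1-h_2\|_\BH\qquad\text{on }(0,i+1).$$
Therefore $h_1=h_2$ on $[0,i+1]$, and induction on $i$ finishes the proof of (1).

Finally, let $\psi$ be as in (3). We have $\|h(t_0)\|_{H^{s+5/2}}\leq CR$. By
Theorem \ref{thm:abs}, $\nabla'\psi$ is bounded in $H^{s+3/2}$ for $t\geq t_0$,
uniformly in $t_0$. By \eqref{eq:front}, the difference $\theta=\phi-\psi$ solves
$$\pd_t\theta-\Delta'\theta-\tfrac12|\nabla'|\theta
+\tfrac12\nabla'(\phi+\psi)\cdot\nabla'\theta=\CE[h],\qquad\theta(t_0)=0 .$$
Consequently
$$\frac{d}{dt}\|\theta\|_{H^{s+1}}^2\leq
C\|\theta\|_{H^{s+1}}^2+C\|\CE[h]\|_{H^s}^2 .$$
Gronwall's inequality and \eqref{eq:E1} give (3). The proof of Theorem
\ref{thm:main} is complete.

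\section{A proof of Theorem \ref{thm:dl}}

Put $\nu=1/(2\omega)=L_1/2\pi$, so that $\nu>1$ and $\nu\notin\BN$.

We first prove (1). The initial data satisfy the hypotheses of Theorem
\ref{thm:main} with one $R_0$ for all $a_0\in(0,1]$, and $\br_0=0$. In this case
$\CE[0]=0$. By \eqref{eq:h}, \eqref{eq:E2} and \eqref{eq:tame}, the function
$g=\pd_th-\CL h$, where $\CL=\pd_x^2+\frac12|\pd_x|$, satisfies on $(0,\infty)$
$$\|g\|_{\BB^{s+3/2}}\leq
C\Bigl(\ep^{1/2}+\sup_{t>0}\|\pd_xh(t)\|_{L_\infty}\Bigr)\|h\|_\BH .$$
On even functions of mean zero, $\CL$ has the eigenfunctions $\cos l\omega x$ and
the eigenvalues $\omega^2l(\nu-l)$, $l\in\BN$. None of the eigenvalues vanishes,
and the first is positive. Let $P_u$ be the projection onto the modes $l<\nu$.
Since $h$ is bounded and $P_uh_0=h_0$,
$$h(t)=\int_0^te^{(t-t')\CL}(1-P_u)g(t')\,dt'
-\int_t^\infty e^{(t-t')\CL}P_ug(t')\,dt' .$$
Maximal $L_2$ regularity and exponential decay on the stable modes, and the
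finite dimension of the range of $P_u$, give
$\|h\|_\BH\leq C\|g\|_{\BB^{s+3/2}}$. As $h\neq0$, we conclude that
$$1\leq C\Bigl(\ep^{1/2}+\sup_{t>0}\|\pd_xh(t)\|_{L_\infty}\Bigr).$$
This proves (1).

For (2), let $a>0$ be arbitrary at first, and put $w_a=\cosh a-\cos\omega x$. We
have
$$\Pi\psi_a=4\sum_{l\geq1}\frac{e^{-la}}{l}\cos l\omega x,\qquad
|\pd_x|\psi_a=2\omega\Bigl(\frac{\sinh a}{w_a}-1\Bigr),$$
and $\frac12(\pd_x\psi_a)^2-\pd_x^2\psi_a=2\pd_x^2w_a/w_a$. Hence
\begin{equation}\label{eq:pole}
\tfrac12(\pd_x\psi_a)^2-\CL\psi_a
=\omega(1-2\omega)+\frac{\omega(2\omega\cosh a-\sinh a)}{w_a}.
\end{equation}
Now fix $a$ by $\tanh a=2\omega$, so that the last term vanishes. Put
$\CL_*u=\Pi(\pd_x\psi_a\,\pd_xu)-\CL u$.

\begin{lem}\label{lem:nondeg}
For $\sigma\geq0$, the operator $\CL_*$ is an isomorphism from $H^{\sigma+2}$ onto
$H^\sigma$, both restricted to even functions of mean zero.
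\end{lem}

\begin{proof}
The operator is a compact perturbation of $-\pd_x^2$, so it suffices to prove
injectivity. Let $\CL_*u=0$. Write $u=\sum_lu_le^{il\omega x}$ and $d_l=lu_l$. We
multiply the equation $\pd_x\psi_a\,\pd_xu-\CL u={\rm const}$ by $w_a$. Comparing
Fourier coefficients gives
$$2(\cosh a)(l-\nu)d_l=(l+1-\nu)d_{l-1}+(l-1-\nu)d_{l+1}\qquad(l\geq2).$$
Since $\nu\notin\BN$, no coefficient vanishes, and the solutions
$(d_l)_{l\geq1}$ form a space of dimension two. Using $\coth a=\nu$, one checks
that this space is spanned by $le^{-la}$ and $(l-2\nu)e^{la}$. The sequence $d_l$
is bounded, so $u$ is a multiple of $\pd_a\Pi\psi_a$. Differentiating
\eqref{eq:pole} in $a$ gives
$$\CL_*\pd_a\Pi\psi_a=\omega(2\omega\sinh a-\cosh a)\,\Pi(1/w_a).$$
This is not zero, because $2\omega<1$. Hence $u=0$.
\end{proof}

We apply the time independent version of Theorem \ref{thm:red} and look for
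$h=\Pi\psi_a+\theta$. By \eqref{eq:pole}, the steady form of \eqref{eq:h} is
$$\theta=\CL_*^{-1}\Pi\bigl(\CE[h]-\tfrac12(\pd_x\theta)^2\bigr).$$
By Lemma \ref{lem:nondeg}, \eqref{eq:E1} and \eqref{eq:E2}, the right side is a
contraction of the ball $\|\theta\|_{H^{s+7/2}}\leq\ep^{1/3}$ into itself for small
$\ep$. The fixed point satisfies $\|\theta\|_{H^{s+7/2}}\leq C\ep^{1/2}$. The first
estimate in \eqref{eq:E1} and Lemma \ref{lem:nondeg} with $\sigma=s$ then give
$\|\theta\|_{H^{s+2}}\leq C\ep$.

Since $\pd_t\bar\phi=-b$, the speed of the flame relative to the fresh gas is
$1+\ep^2b$ in the original variables. Taking the mean of \eqref{eq:pole}, we
obtain
$$b=\tfrac12\overline{(\pd_xh)^2}+O(\ep^2)=\omega(1-2\omega)+O(\ep).$$
The proof of Theorem \ref{thm:dl} is complete.

\end{document}
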